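\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cU{\mathcal U}
\newcommand\cO{\mathcal O}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\tp{\operatorname{tp}}
\newcommand\res{\operatorname{res}}
\newcommand\cl{\operatorname{cl}}
\newcommand\bd{\mathrm{bd}}
\newcommand\Lau[2]{{#1}(\!(t^{#2})\!)}
\newcommand\lau[1]{(\!({#1})\!)}

\title{Definable compactness in analytifications over bounded Macintyre fields}
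\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cubides Kovacsics, Vicar\'ia and Ye proved a Heine--Borel theorem for the space $\widehat X$ of definable types orthogonal to the value group of a bounded Macintyre field. It requires an algebraically closed, real closed or $p$-adically closed residue field, and a value group that is divisible or a $\ZZ$-group. For analytifications of definable sets, we determine exactly which bounded Macintyre fields satisfy the theorem: either the value group is a $\ZZ$-group, or it is divisible and the residue field is large. For arbitrary pro-definable sets, we prove curve selection and characterize definable compactness for every residue field of finite dp-rank and every value group. We also show that these residue fields are, up to elementary equivalence, the iterated Laurent series fields over local fields of characteristic zero.
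\end{abstract}

\section{Introduction}

Hrushovski and Loeser \cite{HL} study Berkovich spaces through spaces of definable types. Such a space is called \emph{definably compact} when all definable types on it converge. Cubides Kovacsics, Vicar\'ia and Ye \cite{CKVY} recently carried this approach over to \emph{bounded Macintyre fields}, or \emph{bm-fields}, a class of henselian fields of equicharacteristic zero. Their analytification $\widehat X$ of an affine variety $X$ records both the valuations and the power classes of regular functions.

Their main topological theorem \cite[Theorem 7.40]{CKVY} says that the definably compact pro-definable subsets of $\widehat X$ are the closed and bounded ones. It assumes that the residue field $k$ is algebraically closed, real closed or $p$-adically closed, and that the value group $\Gamma$ is divisible or a $\ZZ$-group. This excludes, for instance, the fields $\Lau{\CC\lau s}{\RR}$ and $\Lau{\RR\lau s}{\RR}$, which they use to analytify definable sets over $\CC\lau s$ and $\RR\lau s$. For other residue fields they obtain one implication, that closed and bounded sets are definably compact, provided that $k$ is large and satisfies a hypothesis (B) on beautiful pairs \cite[Theorem 7.25]{CKVY}.

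We first settle the question for analytifications $\widehat D$ of definable sets, over all bm-fields and without (B). The equivalence
\[
\widehat D\text{ is definably compact}\iff \widehat D\text{ is closed and bounded}
\]
holds for every $D$ if and only if $\Gamma$ is a $\ZZ$-group, or $\Gamma$ is divisible and $k$ is large (Theorem~\ref{thm:HB}).

For these value groups, the same theorem gives the equivalence for all pro-definable subsets of $\widehat X$ whenever $k$ has finite dp-rank. We show that this condition on the residue field of a bm-field means
\[
k\equiv L\lau{t_1}\cdots\lau{t_r}\qquad(r\geq0),
\]
where $L$ is $\CC$, $\RR$ or a finite extension of $\QQ_p$ (Theorem~\ref{thm:class}). The theorem of \cite{CKVY} is the case $r=0$.

We also remove the restriction on the value group. Call $Y\subseteq\widehat X$ \emph{$\Gamma$-bounded} if, for each regular function $f$, every definable type on $v(f(Y))$ converges in $\Gamma_\infty$. For divisible groups and $\ZZ$-groups this is ordinary boundedness. If $k$ has finite dp-rank, then for every $\Gamma$ a pro-definable set is definably compact if and only if it is closed and $\Gamma$-bounded (Theorem~\ref{thm:main}).

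The main step is curve selection: a point $a$ in the closure of a pro-definable set $Y$ is the limit of a definable type on $Y$ (Theorem~\ref{thm:curve}). In \cite{CKVY} there are two proofs of this. One uses directed families, following \cite{AG,AGJ}, and the other uses stable domination. A residue field such as $\CC\lau s$ is covered by neither. We use instead a change of base. Starting from a point of $Y$ that is close to $a$ over a model $M_0$, we enlarge $M_0$ until the type of the point becomes definable, while keeping the point close to $a$. This can always be done in the value group. For the residue field we isolate a property (S), and prove that it passes from $k$ to $k\lau t$. Hahn series then combine the two enlargements.

Several ingredients come from earlier work. Our construction of limits is the standard-part argument of \cite[Proposition 7.24]{CKVY}, which itself adapts \cite[Section 4.2]{HL}. Failures of the Heine--Borel theorem for certain value groups appear in \cite[Remark 7.9]{CKVY}. The reduction of definability of types to $k$ and $\Gamma$ through valuation-independent bases is due to Cubides Kovacsics and Delon \cite{CD}, Cubides Kovacsics and Ye \cite{CY}, and Touchard \cite{Tou}. The classification of residue fields rests on Johnson's theorem \cite{Joh}.

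One case remains open. We do not know whether the residue field of every bm-field has (S), so our results on arbitrary pro-definable sets keep this hypothesis. We know of no bm-field whose residue field has infinite dp-rank.

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:base} develops the change of base, and Section~\ref{sec:compact} applies it to limits, curve selection and compactness. The appendix, which uses only Fact~\ref{fact:QE} from the main text, classifies the residue fields of finite dp-rank.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bounded Macintyre fields}

A \emph{Macintyre field} is a field $F$ of characteristic zero such that every $F^\times/(F^\times)^n$ is finite and, after naming constants, $F$ eliminates quantifiers in the ring language with predicates $P_n$ for the $n$th powers. A \emph{bm-field} is a henselian valued field whose residue field is a Macintyre field and whose value group has every quotient $\Gamma/n\Gamma$ finite \cite[Definition 5.1, Lemma 2.1]{CKVY}. We assume that its valuation is nontrivial.

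Fix the complete theory $T$ of a bm-field and a universal domain $\cU\models T$, with residue field $k$, value group $\Gamma$, valuation ring $\cO$ and maximal ideal $\m$. Models are small elementary submodels of $\cU$, and imaginaries are allowed. Global types are realized in a larger model $\cU^*$. The \emph{heir} of a definable type over a model is the global type with the same definitions.

We write $[z]_n$ for the class of $z$ modulo nonzero $n$th powers, with $[0]_n=0$. These classes form a finite set, the same in all models. For a nonzero residue $\bar z$, let $[\bar z]_n$ be the class of any lift. By Hensel's lemma this is well defined, and it carries the same information as the power class of $\bar z$ in the residue field.

\begin{fact}[{\cite[Proposition 5.2]{CKVY}}]\label{fact:QE}
Over a model $M$, every formula in field variables $x$ and group variables $\eta$ is equivalent to a Boolean combination of conditions $[f(x)]_n=\xi$ and $\theta(v(f_1(x)),\dots,v(f_r(x)),\eta)$. Here $f,f_i\in M[x]$, and $\theta$ is a formula of $\Gamma_\infty$ over $\Gamma(M)$. Moreover, $k$ and $\Gamma$ are stably embedded, as a pure field and a pure ordered group.
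\end{fact}

\begin{fact}[{\cite[Remark 2.2, Proposition 2.3, Theorem 2.4]{Far}}]\label{fact:QEG}
The definable convex subgroups of $\Gamma$ are $\emptyset$-definable. Over any $G\preceq\Gamma$, every formula is equivalent to a Boolean combination of conditions $\sum_i m_ix_i-\beta\in S$. Here $m_i\in\ZZ$, $\beta\in G$, and $S$ is the positive cone, a definable convex subgroup, or a coset of some $n\Gamma$.
\end{fact}

Call $\varepsilon$ \emph{infinitesimal over $G$} if $|\varepsilon|<\gamma$ for all positive $\gamma\in G$. These elements form a convex subgroup, which is zero if $G$ is discrete. Versions of the next observation appear in \cite{CKHY,HLT}.

\begin{lemma}\label{lem:cuts}
A tuple has a definable type over $G\preceq\Gamma$ if and only if every integer linear combination $\eta$ of its entries has a definable cut $\{\gamma\in G:\gamma<\eta\}$. This applies to an element above or below $G$, and to any tuple whose entries differ from elements of $G$ by infinitesimals.
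\end{lemma}
\begin{proof}
If $S$ is a definable convex subgroup or a coset of $n\Gamma$, then $\{\beta\in G:\eta-\beta\in S\}$ is empty or a coset of a definable subgroup. Now use Fact~\ref{fact:QEG}.
\end{proof}

A field $F$ is \emph{large} if every $g\in F[x,z]$ with $g(0,0)=0\neq\partial_zg(0,0)$ has infinitely many zeros in $F^2$. Equivalently, $F$ is existentially closed in $F\lau s$, written $F\prec_\exists F\lau s$. Largeness is an elementary property. It holds for local fields, algebraically closed fields, and fields with a nontrivial henselian valuation \cite{Pop}.

\subsection{Limits and boundedness}

For a definable set $D$ in affine space, $\widehat D$ is the set of global definable types on $D$ orthogonal to $\Gamma$. By Fact~\ref{fact:QE}, orthogonality of $a$ means that for every $f\in\cU[x]$, the type $a$ assigns to $v(f(x))$ a value $v(f(a))\in\Gamma_\infty$. It also assigns classes $[f(a)]_n$. For $n\geq2$ and positive $\gamma\in\Gamma$, put
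\[
W_a(f,n,\gamma)=
\begin{cases}
\{x: v(f(x))>\gamma\}&\text{if }f(a)=0,\\
\{x: [f(x)]_n=[f(a)]_n,\ |v(f(x))-v(f(a))|<\gamma\}&\text{otherwise.}
\end{cases}
\]
The corresponding sets $\widehat W$ form a subbasis of neighbourhoods of $a$ in the topology of \cite[Definition 5.10]{CKVY}. This topology is Hausdorff by Fact~\ref{fact:QE}. A closed embedding $X\subseteq\mathbb A^m$ makes $\widehat X$ a closed subspace of $\widehat{\mathbb A^m}$, so in proofs we take $X=\mathbb A^m$.

We give $\Gamma_\infty$ the topology generated by the open intervals, the rays $(\gamma,\infty]$ and the cosets of all the groups $n\Gamma$. The maps $a\mapsto v(f(a))$ are then continuous.

\begin{definition}
A \emph{family} in $\widehat X$ is a map $e\mapsto y_e$ from a pro-definable set $E$ to $\widehat X$ such that, for each formula $\varphi$, the relation $\varphi(x;b)\in y_e$ is relatively definable in $(e,b)$. A subset of $\widehat X$ is \emph{pro-definable} if it is the image of a family.

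A \emph{definable type on} $Y\subseteq\widehat X$ is a global definable type $q$ on the parameter set of a family with values in $Y$. It \emph{converges} to $a$ if it contains all the conditions $W_a(f,n,\gamma)\in y_e$. The set $Y$ is \emph{definably compact} if every definable type on $Y$ converges to a point of $Y$.
\end{definition}

If types are identified with their canonical parameters, a family becomes a pro-definable map along which $q$ can be pushed forward. Hence, under hypothesis (B), these notions agree with those of \cite{CKVY}. Our wording also makes sense when $\widehat D$ is not known to be pro-definable. We regard $D$ itself as the family of realized types in $\widehat D$.

\begin{definition}
Let $Y\subseteq\widehat X$ be pro-definable or of the form $\widehat D$. It is \emph{bounded} if the coordinate functions have valuations bounded below on $Y$. It is \emph{$\Gamma$-bounded} if, for every $f\in\cU[X]$, every global definable type on $v(f(Y))$ has a limit in $\Gamma_\infty$.
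\end{definition}

The set $v(f(Y))$ is pro-definable in both cases, since $v(f(\widehat D))=v(f(D))$.

\begin{remark}\label{rem:bounded}
If $\Gamma$ is divisible or a $\ZZ$-group, the two notions coincide. On a bounded set every $v\circ f$ is bounded below. A definable type that is bounded below is realized, lies at $+\infty$, or, in the divisible case, is some $\gamma^\pm$. In each case it converges. Conversely, a pro-definable subset of $\Gamma_\infty$ with no lower bound carries a global type at $-\infty$. That type has no limit, and it is definable by Lemma~\ref{lem:cuts}.
\end{remark}

Let $a\in\widehat X$ be definable over a model $M$. A tuple or a type is \emph{near $a$ over $M$} if it lies in $W_a(f,n,\gamma)$ for all $n$, all $f\in M[x]$ and all positive $\gamma\in\Gamma(M)$.

\begin{lemma}\label{lem:heir}
Suppose that $a$ and a family $(y_e)_{e\in E}$ are defined over $M$. If $y_e$ is near $a$ over $M$ and $\tp(e/M)$ is definable, then the heir $q$ of $\tp(e/M)$ converges to $a$.
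\end{lemma}
\begin{proof}
Fix $n$ and $d$. Among the pairs $(f,\gamma)$ with $\deg f\leq d$ and $\gamma>0$, those for which $q$ contains the condition $W_a(f,n,\gamma)\in y_e$ form an $M$-definable set. It contains all pairs over $M$, and hence all pairs.
\end{proof}

\subsection{Hahn models}

A \emph{Hahn model} is a model $M_0$ with an identification $M_0=\Lau{k_0}{\Gamma_0}$, where $k_0=k(M_0)$ and $\Gamma_0=\Gamma(M_0)$. A \emph{Hahn extension} of $M_0$ is a Hahn model $M_1=\Lau{k_1}{\Gamma_1}$ that contains $M_0$ through the natural inclusion of series. We use the Ax--Kochen--Ershov principle and Kaplansky's uniqueness of maximal immediate extensions, both in residue characteristic zero; see \cite{vdD}.

\begin{lemma}\label{lem:hahn}
Hahn models exist, and each has a Hahn extension containing any given small set $A$.
\end{lemma}
\begin{proof}
Existence follows from the Ax--Kochen--Ershov principle. Expand $M_0$ by the inclusion $k_0\to M_0$ and the map $\gamma\mapsto t^\gamma$. A sufficiently saturated elementary extension of this expansion can be placed in $\cU$, over $M_0$, as a model $N\supseteq A$. Let $k_1$ and $\Gamma_1$ be its residue field and value group.

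Choose a $k_0$-basis $(\lambda_i)$ of $k_1$ and representatives $(\gamma_j)$ of $\Gamma_1/\Gamma_0$. Both in $N$ and in $\Lau{k_1}{\Gamma_1}$ we have
\[
v\Bigl(\sum b_{ij}\lambda_it^{\gamma_j}\Bigr)=\min\,(v(b_{ij})+\gamma_j)\qquad(b_{ij}\in M_0).
\]
Hence the two subfields $M_0(k_1,t^{\Gamma_1})$ are isomorphic as valued fields, and both ambient fields are immediate over them. By Kaplansky's theorem, $\Lau{k_1}{\Gamma_1}$ is identified with a maximal immediate extension of $N$. This extension is elementary, so it embeds elementarily in $\cU$ over $N$.
\end{proof}

Given such an extension, let $\Gamma^\bd$ be the convex hull of $\Gamma_0$ in $\Gamma_1$. Let $R$ be the ring of all $z\in M_1$ whose valuation is at least some element of $\Gamma_0$. For $z\in R$, let $z^\circ$ be the series obtained by deleting the terms with exponent above $\Gamma^\bd$.

\begin{lemma}\label{lem:trunc}
The map $z\mapsto z^\circ$ is a homomorphism of $M_0$-algebras from $R$ onto $\Lau{k_1}{\Gamma^\bd}$, and this field is an elementary submodel of $M_1$.
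\end{lemma}
\begin{proof}
The ring $R$ is the direct sum of this field and the ideal $\{z:v(z)>\Gamma^\bd\}$. It remains to show that $\Gamma^\bd\preceq\Gamma_1$. Suppose that a formula $\varphi(x)$ over $\Gamma^\bd$ has a solution outside $\Gamma^\bd$, say above it. Each proper definable convex subgroup is bounded by an element of $\Gamma_0$. By Fact~\ref{fact:QEG}, there are therefore $n$ and $\gamma\in\Gamma_0$ such that, for $x>\gamma$, the truth of $\varphi(x)$ depends only on $x$ modulo $n\Gamma$. So $\varphi$ has a solution in $\Gamma_0$, and the Tarski--Vaught test applies.
\end{proof}

\section{Definable types and change of base}\label{sec:base}

In this section we enlarge a base model so that a given type becomes definable, while keeping control of types that were definable already.

\subsection{The value group}

\begin{proposition}\label{prop:group}
For small $\Gamma_0\preceq\Gamma_1\prec\Gamma$, there is $\Gamma_2$ with $\Gamma_0\preceq\Gamma_2\preceq\Gamma_1$ such that:
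\begin{enumerate}
\item every definable type over $\Gamma_0$ has a unique extension to $\Gamma_2$;
\item $\tp(\Gamma_1/\Gamma_2)$ is definable;
\item $\Gamma_2$ contains no element above $\Gamma_0$ and no nonzero infinitesimal over $\Gamma_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Omega$ be the set of elements of $\Gamma_1\setminus\Gamma_0$ whose type over $\Gamma_0$ is definable. By Zorn's lemma, choose a maximal subgroup $\Gamma_2$ of $\Gamma_1$ that contains $\Gamma_0$ and is disjoint from $\Omega$. Then (3) follows from Lemma~\ref{lem:cuts}.

For (1), suppose that two tuples have the same definable type over $\Gamma_0$ and different types over $\Gamma_2$. By Fact~\ref{fact:QEG}, after possibly exchanging them, there are corresponding integer combinations $\eta,\eta'$, an element $\beta\in\Gamma_2$ and a set $S$ as in that fact with
\[
\eta-\beta\in S,\qquad \eta'-\beta\notin S.
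\]
Since $\eta\equiv_{\Gamma_0}\eta'$, we have $\beta\notin\Gamma_0$, and $S$ is not a coset of any $n\Gamma$. Let $j\neq0$ be an integer. If $S$ is the positive cone, then $j\beta$ lies between $j\eta$ and $j\eta'$. If $S$ is a convex subgroup, then $j\eta+S$ contains $j\beta$ but not $j\eta'$, and therefore contains no element of $\Gamma_0$. In both cases $j\beta$ and $j\eta$ have the same cut in $\Gamma_0$. Lemma~\ref{lem:cuts} gives $\beta\in\Omega$, a contradiction.

Now let $\delta\in\Gamma_1\setminus\Gamma_2$. By maximality,
\begin{equation}\label{eq:dec}
m\delta=\gamma+\varepsilon\qquad\text{for some }m\neq0,\ \gamma\in\Gamma_2,\ \varepsilon\in\Omega.
\end{equation}
If $n\delta\in\Gamma_2$ with $n\neq0$, then $n\varepsilon\in\Gamma_2\cap\Omega$, which is impossible. Thus $\Gamma_2$ is pure in $\Gamma_1$.

Suppose that $\delta$ satisfies a formula $\varphi$ over $\Gamma_2$. By (1), the formula $\exists x\,(mx=\gamma+z\wedge\varphi(x))$ follows from a formula of $\tp(\varepsilon/\Gamma_0)$. It therefore has a solution $z\in\Gamma_0$, and by purity the witness $x$ lies in $\Gamma_2$. Hence $\Gamma_2\preceq\Gamma_1$.

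Finally, by (1) the element $\varepsilon$ realizes over $\Gamma_2$ the heir of $\tp(\varepsilon/\Gamma_0)$. So \eqref{eq:dec} shows that every element of $\Gamma_1$ has a definable cut in $\Gamma_2$, and (2) follows from Lemma~\ref{lem:cuts}.
\end{proof}

\subsection{The valued field}

For tuples $b,u$ of length $s$, write $b\cdot u=\sum b_iu_i$. A tuple $u$ of nonzero elements is \emph{reduced over $M$} if $v(b\cdot u)=\min_iv(b_iu_i)$ for all $b\in M^s$, and $v(u_i)=v(u_j)$ whenever $v(u_i)-v(u_j)\in\Gamma(M)$. We then write $\bar u$ for the tuple of all $\res(u_j/u_i)$ with $v(u_i)=v(u_j)$.

If $M$ is maximally complete, every finite-dimensional $M$-subspace of a valued field extension has a valuation-independent basis \cite{CKR}. After rescaling, this basis is reduced. In particular, reduced bases exist over Hahn models. The following computation is close to the one in \cite[Lemma 7.30]{CKVY}.

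\begin{lemma}\label{lem:leading}
Let $M\preceq M'$ be models, and let $u$ be a tuple from $\cU^*$ that is reduced over $M$. Suppose that $\tp(v(u)/\Gamma(M'))$ is $\Gamma(M)$-definable and that $\tp(\bar u/k(M'))$ is $k(M)$-definable. Then there are $M$-definable functions $\iota$ and $\xi_n$ such that, for every nonzero $b\in (M')^s$,
\[
v(b\cdot u)=v(b_{\iota(b)})+v(u_{\iota(b)}),\qquad [b\cdot u]_n=\xi_n(b).
\]
\end{lemma}
\begin{proof}
By the first hypothesis, a difference $v(u_i)-v(u_j)$ in $\Gamma(M')$ lies in $\Gamma(M)$, and so is zero. For fixed $i$, the residues $\res(u_j/u_i)$ with $v(u_j)=v(u_i)$ are linearly independent over $k(M)$. By the second hypothesis they remain so over $k(M')$.

Let $J(b)$ be the set of indices $j$ that minimize $v(b_j)+v(u_j)$, and let $i=\iota(b)$ be its least element. These depend $M$-definably on $b\in(M')^s$. For $j\in J(b)$ we have $v(u_j)=v(u_i)$ and $v(b_j)=v(b_i)$, whence
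\[
\res\Bigl(\frac{b\cdot u}{b_iu_i}\Bigr)=\sum_{j\in J(b)}\res(b_j/b_i)\res(u_j/u_i)\neq0.
\]
This gives the valuation of $b\cdot u$. Its class is the product of $[b_i]_n$, $[u_i]_n$ and the class of the displayed sum. The last factor is an $M$-definable function of $b$ by the second hypothesis.
\end{proof}

For $M=M'$, the next statement is the known criterion of \cite{Tou}.

\begin{corollary}\label{cor:def}
Let $M\preceq M'$ be models with $M$ maximally complete, and let $c$ be a small tuple of field elements of $\cU^*$. Let $\ell$ and $\Lambda$ be the residue field and value group of $M(c)$. If $\tp(\ell/k(M'))$ is $k(M)$-definable and $\tp(\Lambda/\Gamma(M'))$ is $\Gamma(M)$-definable, then $\tp(c/M')$ is $M$-definable.
\end{corollary}
\begin{proof}
Write a formula $\varphi(x;z)$ as in Fact~\ref{fact:QE}, using finitely many $f_j\in M[x,z]$. Let $u$ be a reduced basis of the $M$-span of the coefficients of the polynomials $f_j(c,z)$. Then $f_j(c,z)=g_j(z)\cdot u$, where $g_j$ is a tuple from $M[z]$. By Lemma~\ref{lem:leading}, for $b$ in $M'$ the classes $[f_j(c,b)]_n$ are $M$-definable functions of $b$. By the same lemma, a condition on the values $v(f_j(c,b))$ becomes, piecewise in $b$, a condition on $v(u)$ and the $v(g_j(b))$. Such a condition is $M$-definable in $b$ by hypothesis.
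\end{proof}

\begin{proposition}\label{prop:square}
Let $M_1=\Lau{k_1}{\Gamma_1}$ be a Hahn extension of $M_0=\Lau{k_0}{\Gamma_0}$, and let $\Gamma_2$ be as in Proposition~\ref{prop:group}. Let $k_2$ be small, with $k_0\preceq k_2\prec k$ and $\tp(k_1/k_2)$ definable. Then there is a model $M_2\succeq M_0$, with residue field $k_2$ and value group $\Gamma_2$, such that $\tp(M_1/M_2)$ is definable.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:hahn}, take a Hahn extension $M_3$ of $M_1$ whose residue field contains $k_2$. Put $M_2=\Lau{k_2}{\Gamma_2}\subseteq M_3$. The Ax--Kochen--Ershov principle gives $M_0\preceq M_2\preceq M_3$. The compositum $M_2(M_1)$ lies in $\Lau{(k_1k_2)}{\Gamma_1}$, so its residue field and value group have definable types over $k_2$ and $\Gamma_2$. Apply Corollary~\ref{cor:def} with $M=M'=M_2$.
\end{proof}

\subsection{The residue field}

\begin{definition}
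A field, possibly with a valuation, has the \emph{selection property} (S) if the following holds in a universal domain of its theory. Let $N_0\preceq N_1$ be small models. Let $y$ be a global $N_1$-definable type, in a small tuple of field variables, whose restriction $y|N_0$ is definable. Then there is a small model $N_2\succeq N_0$ such that $\tp(N_1/N_2)$ is definable and $y|N_2$ is $N_0$-definable.
\end{definition}

The next proof uses the description of definable types by tame extensions, due to Marker and Steinhorn \cite{MS} in the real case; see \cite{Del,CY} for the $p$-adic case. We include the argument because we need it over a larger base.

\begin{lemma}\label{lem:local}
The fields $\CC$ and $\RR$, and all finite extensions of $\QQ_p$, have \textup{(S)}.
\end{lemma}
\begin{proof}
For $\CC$ all types are definable, and we take $N_2=N_0$. In the other cases, boundedness and infinitesimals refer to the definable ordering or $p$-adic valuation. Call a tuple $c$ \emph{tame} over a model $F$ if every $F$-bounded element of $F(c)$ differs from an element of $F$ by an $F$-infinitesimal.

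If $\tp(c/F)$ is definable, then $c$ is tame. Indeed, let $z\in F(c)$ be bounded. In the real case, $z$ is infinitely close to $\sup\{b\in F:b<z\}$. In the $p$-adic case, the closed balls defined over $F$ that contain $z$ form a definable chain. As the residue field is finite, its set of radii is closed under successor. In the local field, any such chain has arbitrarily small members and a common point. This transfers to $F$, and the common point is infinitely close to $z$.

Conversely, let $c$ be tame over $F$, and let $F'\succeq F$ consist of $F$-bounded elements. We claim that $\tp(c/F')$ is $F$-definable. The $F$-bounded elements of $F(c)$ form a valuation ring that contains $F$ and has residue field $F$. Hence each finite-dimensional subspace of $F(c)$ has a basis $u$ in which every $u_{i+1}/u_i$ is infinitesimal over $F$, and so over $F'$. For a nonzero tuple $b$ from $F'$ with first nonzero entry $b_i$, we get $[b\cdot u]_n=[b_iu_i]_n$. The claim follows from quantifier elimination in Macintyre's language.

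Now let $R$ be the ring of $N_0$-bounded elements of $N_1$. It is a henselian valuation ring containing $N_0$. Let $N_2$ be a maximal subfield of $R$ containing $N_0$. It is relatively algebraically closed in $N_1$, so $N_2\preceq N_1$; see \cite{PR} for the $p$-adic case. It also maps onto the residue field of $R$, so $N_1$ is tame over $N_2$, and $\tp(N_1/N_2)$ is definable. A realization of $y$ is tame over $N_0$, so the claim with $F'=N_2$ shows that $y|N_2$ is $N_0$-definable.
\end{proof}

\begin{proposition}\label{prop:transfer}
If the residue field of a bm-field has \textup{(S)}, then so does the bm-field.
\end{proposition}
\begin{proof}
Let $N_0\preceq N_1$ and $y$ be given, and let $a$ be the heir of $y|N_0$. Choose a Hahn model $M_0\succeq N_0$. After applying an automorphism over $N_0$, we may assume that $\tp(M_0/N_1)$ is finitely satisfiable in $N_0$. The definitions of $y$ and $a$ are over $N_1$ and agree on $N_0$, so they agree on $M_0$. Thus $y|M_0=a|M_0$.

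Take a Hahn extension $M_1\supseteq N_1$ of $M_0$. Let $c\models y$, and let $\ell$ and $\Lambda$ be the residue field and value group of $M_0(c)$. By stable embeddedness, $\tp(\ell/k)$ is $k_1$-definable, and $\tp(\ell/k_0)$ and $\tp(\Lambda/\Gamma_0)$ are definable. Property (S) gives $k_2\succeq k_0$ such that $\tp(k_1/k_2)$ is definable and $\tp(\ell/k_2)$ is $k_0$-definable.

Let $M_2$ be given by Proposition~\ref{prop:square}. Then $\tp(N_1/M_2)$ is definable. By Proposition~\ref{prop:group}(1), $\tp(\Lambda/\Gamma_2)$ is $\Gamma_0$-definable. So $y|M_2$ is $M_0$-definable by Corollary~\ref{cor:def}. It therefore equals $a|M_2$, which is $N_0$-definable.
\end{proof}

\begin{corollary}\label{cor:dp}
Every Macintyre field of finite dp-rank is large and has \textup{(S)}.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:class}, it suffices to treat the Macintyre fields $L\lau{t_1}\cdots\lau{t_r}$. They are large. The valuation of $F\lau t$ is $\emptyset$-definable in the ring language \cite{Ax}, so (S) follows from Lemma~\ref{lem:local} and Proposition~\ref{prop:transfer} by induction on $r$.
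\end{proof}

\section{Definable compactness}\label{sec:compact}

In this section $T$ is the theory of an arbitrary bm-field. Further hypotheses are stated where they are used.

\subsection{Lifting definable types}

\begin{proposition}\label{prop:lift}
Let $E$ be pro-definable and let $h\colon E\to\Gamma_\infty$ be a pro-definable map. Every global definable type $q$ on $h(E)$ equals $h_*p$ for some global definable type $p$ on $E$.
\end{proposition}
\begin{proof}
Choose a Hahn model $M_0$ over which $E$, $h$ and $q$ are defined. Take $e\in E$ with $h(e)\models q|M_0$, and a Hahn extension $M_1$ with $e$ in $M_1^{\mathrm{eq}}$. Apply Proposition~\ref{prop:square} with $k_2=k_1$. Then $\tp(e/M_2)$ is definable; let $p$ be its heir. By Proposition~\ref{prop:group}(1) and stable embeddedness, $h(e)\models q|M_2$. The $M_2$-definable types $h_*p$ and $q$ thus agree over $M_2$, and so are equal.
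\end{proof}

\subsection{Existence of limits}

\begin{proposition}\label{prop:limits}
Suppose that $\Gamma$ is discrete or that $k$ is large. Then every definable type on a $\Gamma$-bounded set $Y\subseteq\widehat X$ has a limit in $\widehat X$.
\end{proposition}
\begin{proof}
Let $q$ be a definable type on the parameter set of a family $(y_e)$ in $Y$, with everything defined over a Hahn model $M_0$. For $f\in\cU[x]$, let $\lambda(f)\in\Gamma_\infty$ be the limit of $v(f(y_e))$ along $q$. Put $\chi_n(f)=0$ if $\lambda(f)=\infty$. Otherwise, let $\chi_n(f)$ be the value of $[f(y_e)]_n$ chosen by $q$. The value $\lambda(f)$ is also the limit for the order topology. Hence, in each bounded degree, $\lambda$ and $\chi_n$ are $M_0$-definable functions of the coefficients.

It suffices to find a tuple $c'$ with
\begin{equation}\label{eq:limit}
v(f(c'))=\lambda(f),\qquad [f(c')]_n=\chi_n(f)\qquad(f\in M_0[x],\ n\geq2).
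\end{equation}
Indeed, $\tp(c'/M_0)$ is then definable by Fact~\ref{fact:QE}. Its heir satisfies \eqref{eq:limit} for all $f\in\cU[x]$, so it belongs to $\widehat X$ and is the limit of $q$.

Take $e\models q|M_0$, and let $c$ realize $y_e|M_0$ in a Hahn extension $M_1$. Let $I$ be the divisible group of those elements of $\bigcap_nn\Gamma_1$ that are infinitesimal over $\Gamma_0$. Let $f\in M_0[x]$. If $\lambda(f)=\infty$, then $v(f(c))>\Gamma_0$. Otherwise $v(f(c))\in\lambda(f)+I$ and $[f(c)]_n=\chi_n(f)$. Replacing $c$ by $c^\circ$ as in Lemma~\ref{lem:trunc}, we may further assume that $f(c)=0$ whenever $\lambda(f)=\infty$. If $\Gamma$ is discrete, then $I=0$ and we take $c'=c$.

Suppose now that $k$ is large. Let $F$ be the relative algebraic closure of $M_0(c)$ in $M_1$. Since $\Gamma_0\oplus I$ is pure in $\Gamma_1$, it contains $v(F^\times)$. Projection to $\Gamma_0$ gives a coarsening $v'$ of $v$ on $F$. It extends the valuation of $M_0$, has value group $\Gamma_0$, and satisfies $v'(f(c))=\lambda(f)$.

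The residue field $\kappa$ of $v'$ carries a valuation that is trivial on $k_0$ and has residue field inside $k_1$. Extend $\kappa$ to a henselian valued field $\kappa'$ with residue field $k_1$, and lift $k_1$ to a subfield of $\kappa'$ over $k_0$. A perfect large field is existentially closed in every extension that admits a rational place \cite[Theorem 17]{Kuh}. So $k_0\preceq k_1\prec_\exists\kappa'$, and hence $k_0\prec_\exists\kappa$.

A henselian field of residue characteristic zero is existentially closed in a valued extension whenever its residue field and value group are \cite{KP}. Thus there is an embedding $j\colon(F,v')\to(\cU,v)$ over $M_0$. Every element of $F^\times$ has the form $bz^n$ with $b\in M_0$ and $z\in M_1$, and then $z\in F$. So $j$ preserves all power classes, and $c'=j(c)$ satisfies \eqref{eq:limit}.
\end{proof}

\subsection{Curve selection}

Let $a\in\widehat X$ be definable over a Hahn model $M_0$, and let $c$ be a tuple from $\cU^*$ near $a$ over $M_0$. Let $\p$ be the prime ideal $\{f\in M_0[x]:f(a)=0\}$. For $f\in\p$ we have $v(f(c))>\Gamma_0$. For $f\in M_0[x]\setminus\p$ we have
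\begin{equation}\label{eq:near}
v(f(c))=v(f(a))+\varepsilon_f,\qquad [f(c)]_n=[f(a)]_n,
\end{equation}
with $\varepsilon_f$ infinitesimal over $\Gamma_0$. The type of $c$ over $M_0$ need not be definable, as is pointed out for the value group in \cite[Remark 7.33]{CKVY}. We will only need its restriction to polynomials outside $\p$. Put
\[
\ell_c=\{\res(f(c)/g(c)): f,g\in M_0[x]\setminus\p,\ v(f(c))=v(g(c))\}.
\]

\begin{lemma}\label{lem:near}
The types $\tp(\ell_c/k_0)$ and $\tp((v(f(c)))_{f\notin\p}/\Gamma_0)$ are definable.
\end{lemma}
\begin{proof}
The second assertion follows from \eqref{eq:near} and Lemma~\ref{lem:cuts}. For the first, write a finite tuple $z$ from $\ell_c$ with a common denominator, as $z_j=\res(f_j(c)/g(c))$, and fix $d$. The polynomials $\bar P$ over $k_0$ of degree at most $d$ with $\bar P(z)=0$ form a linear subspace, which is definable.

Suppose that $\bar P(z)\neq0$. Let $P$ be any lift of $\bar P$ to $\cO(M_0)$ of degree at most $d$, and put $F_P=g^dP((f_j/g)_j)\in M_0[x]$. Then $v(F_P(c))=d\,v(g(c))$, so $F_P\notin\p$. By \eqref{eq:near},
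\[
[\bar P(z)]_n=[F_P(a)]_n\,[g(a)]_n^{-d}.
\]
The right-hand side is a definable function of $P$. By stable embeddedness, $\bar P\mapsto[\bar P(z)]_n$ is definable in $k_0$. Quantifier elimination in the residue field finishes the proof.
\end{proof}

For analytifications of definable sets, no hypothesis on the residue field is needed.

\begin{proposition}\label{prop:closedD}
If $D$ is definable and $\widehat D$ is definably compact, then $\widehat D$ is closed.
\end{proposition}
\begin{proof}
We first show that $D$ is closed in the valuation topology. Suppose that $b\notin D$ lies in its closure. The function $h(x)=\min_iv(x_i-b_i)$ is unbounded above on $D$. By Lemma~\ref{lem:cuts}, $h(D)$ carries a definable type at $+\infty$. A lift to $D$ given by Proposition~\ref{prop:lift} converges to $b$, because the sets $W_b(f,n,\gamma)$ are open in the valuation topology. Limits are unique, so this contradicts definable compactness.

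Now let $a\in\cl(\widehat D)$, with $a$ and $D$ defined over a Hahn model $M_0$. Every finite intersection of sets $W_a(f,n,\gamma)$ belongs to a type on $D$, and so meets $D$. By saturation, some $c\in D$ is near $a$ over $M_0$. Take a Hahn extension $M_1$ containing $c$, and put $M'=\Lau{k_1}{\Gamma^\bd}$.

The truncation $c^\circ$ is defined and lies in $M'$. Every ball around $c^\circ$ with radius in $\Gamma^\bd$ contains $c$, and so meets $D$. Since $M'\preceq M_1$ by Lemma~\ref{lem:trunc}, the point $c^\circ$ lies in the closure of $D$. Hence $c^\circ\in D$.

The tuple $c^\circ$ is again near $a$ over $M_0$, and now $f(c^\circ)=0$ for all $f\in\p$. Lemma~\ref{lem:near} therefore shows that the whole residue field and value group of $M_0(c^\circ)$ have definable types over $k_0$ and $\Gamma_0$. By Corollary~\ref{cor:def}, $\tp(c^\circ/M_0)$ is definable. Its heir is a definable type on $D$ that converges to $a$, by Lemma~\ref{lem:heir}. Thus $a\in\widehat D$.
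\end{proof}

\begin{theorem}\label{thm:curve}
Suppose that $k$ has \textup{(S)}. If $Y\subseteq\widehat X$ is pro-definable and $a\in\cl(Y)$, then some definable type on $Y$ converges to $a$.
\end{theorem}
\begin{proof}
Write $Y=\{y_e:e\in E\}$, with the family and $a$ defined over a Hahn model $M_0$. By saturation, there is $e\in E$ such that $y_e$ is near $a$ over $M_0$. Take a Hahn extension $M_1$ with $e$ in $M_1^{\mathrm{eq}}$, and let $c$ realize the global type $y_e$.

The type $\tp(\ell_c/k)$ is $k_1$-definable, and its restriction to $k_0$ is definable by Lemma~\ref{lem:near}. Property (S) gives $k_2\succeq k_0$ such that $\tp(k_1/k_2)$ is definable and $\tp(\ell_c/k_2)$ is $k_0$-definable. Let $M_2$ be given by Proposition~\ref{prop:square}. Then $\tp(e/M_2)$ is definable. By Lemma~\ref{lem:heir}, it remains to show that $c$ is near $a$ over $M_2$.

Let $f\in M_2[x]$ have degree at most $d$. The map $g\mapsto v(g(c))$, for $g\notin\p$, induces a valuation on the fraction field of $M_0[x]/\p$. Choose polynomials $g=(g_1,\dots,g_s)$ over $M_0$ whose images form a reduced basis of the image of $M_0[x]_{\leq d}$. Then $u=g(c)$ is reduced over $M_0$, and
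\[
f=b\cdot g+h,
\]
where $b\in M_2^s$ and $h$ is an $M_2$-linear combination of elements of $\p$. We have $h(a)=0$. Also $v(h(c))>\Gamma_2$, since $\Gamma_0$ is cofinal in $\Gamma_2$ by Proposition~\ref{prop:group}(3). This settles the case $b=0$, so assume that $b\neq0$.

The entries of $\bar u$ lie in $\ell_c$. The type $\tp(v(u)/\Gamma_2)$ is $\Gamma_0$-definable, by Lemma~\ref{lem:near} and Proposition~\ref{prop:group}(1). Hence Lemma~\ref{lem:leading} applies to $M_0\preceq M_2$ and gives $M_0$-definable functions $\iota$ and $\xi_n$. For nonzero $b'\in M_0^s$, that lemma and \eqref{eq:near} yield
\begin{equation}\label{eq:transfer}
v(b'\cdot g(a))=v(b'_{\iota(b')})+v(g_{\iota(b')}(a)),\qquad [b'\cdot g(a)]_n=\xi_n(b').
\end{equation}
For the first equality, note that its two sides lie in $\Gamma_0$ and differ by an infinitesimal.

Since $a$ is $M_0$-definable, \eqref{eq:transfer} is an $M_0$-definable condition on $b'$. It holds for all nonzero tuples from $M_0$, and therefore also for $b$. Compare it with Lemma~\ref{lem:leading} applied to $b$. As $v(h(c))>v(b\cdot u)$, we obtain
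\[
v(f(c))=v(f(a))+\varepsilon_{g_{\iota(b)}},\qquad [f(c)]_n=\xi_n(b)=[f(a)]_n.
\]
By Proposition~\ref{prop:group}(3), the error term is still infinitesimal over $\Gamma_2$. So $c$ is near $a$ over $M_2$.
\end{proof}

\subsection{The Heine--Borel theorems}

\begin{theorem}\label{thm:main}
Let $T$ be the theory of a bm-field, let $X$ be an affine variety, and let $Y\subseteq\widehat X$. Assume one of the following:
\begin{enumerate}
\item[\textup{(a)}] $Y=\widehat D$ for a definable set $D$;
\item[\textup{(b)}] $Y$ is pro-definable and $k$ has \textup{(S)}.
\end{enumerate}
If $Y$ is definably compact, then it is closed and $\Gamma$-bounded. The converse holds if $\Gamma$ is discrete or $k$ is large.

In particular, if $k$ has finite dp-rank, then for any value group and any pro-definable $Y\subseteq\widehat X$,
\[
Y\text{ is definably compact}\iff Y\text{ is closed and $\Gamma$-bounded.}
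\]
\end{theorem}
\begin{proof}
Let $Y$ be definably compact. It is closed by Proposition~\ref{prop:closedD} in case (a), and by Theorem~\ref{thm:curve} and uniqueness of limits in case (b). Let $q$ be a definable type on $v(f(Y))$. By Proposition~\ref{prop:lift}, applied to $D$ or to a family with image $Y$, it lifts to a definable type on $Y$. If $a$ is the limit of the lift, then $q$ converges to $v(f(a))$. Thus $Y$ is $\Gamma$-bounded.

Conversely, let $Y$ be closed and $\Gamma$-bounded. A definable type on $Y$ has a limit by Proposition~\ref{prop:limits}. Every neighbourhood of that limit meets $Y$, so the limit lies in $Y$. The last assertion follows from Corollary~\ref{cor:dp}.
\end{proof}

\begin{theorem}\label{thm:HB}
For the theory of a bm-field, the following are equivalent.
\begin{enumerate}
\item For every definable subset $D$ of an affine variety, $\widehat D$ is definably compact if and only if it is closed and bounded.
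\item The space $\widehat{\cO^2}$ is definably compact.
\item Either $\Gamma$ is a $\ZZ$-group, or $\Gamma$ is divisible and $k$ is large.
\end{enumerate}
If these conditions hold and $k$ has \textup{(S)}, then the equivalence in \textup{(1)} holds for all pro-definable subsets of $\widehat X$. This is the case whenever $k$ has finite dp-rank and $\Gamma$ is divisible or a $\ZZ$-group.
\end{theorem}
\begin{proof}
The implication (3)$\Rightarrow$(1) and the final assertions follow from Theorem~\ref{thm:main}, Remark~\ref{rem:bounded} and Corollary~\ref{cor:dp}. Since $\widehat{\cO^2}$ is closed and bounded, (1) implies (2).

Assume (2). By Theorem~\ref{thm:main}, every definable type on $[0,\infty]$ has a limit. Suppose that $\Delta$ is a proper nonzero definable convex subgroup of $\Gamma$. A global type on $\Delta$ lying above all elements of $\Delta(\cU)$ is definable by Lemma~\ref{lem:cuts}, and it has no limit. So there is no such subgroup, and $\Gamma$ is regular \cite[Remark 2.2, Proposition 2.3]{Far}.

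If $\Gamma$ is discrete, it is therefore a $\ZZ$-group. Otherwise every coset of $n\Gamma$ is dense. If $n\Gamma\neq\Gamma$, there is then a global type at $0^+$ outside $n\Gamma$. It is definable, and it has no limit because $n\Gamma$ is a neighbourhood of $0$. So in the dense case $\Gamma$ is divisible.

Suppose finally that $\Gamma$ is divisible and $k$ is not large. Choose $\bar g\in k[x,z]$ with finitely many zeros and with $\bar g(0,0)=0\neq\partial_z\bar g(0,0)$. Lift it to $g\in\cO[x,z]$ with $g(0,0)=0$, and put
\[
D=\{(x,z)\in\m\times\m: x\neq0,\ g(x,z)=0\}.
\]
By Hensel's lemma, $v(x)$ maps $D$ onto $\Gamma_{>0}$. Lift the type $0^+$ to a definable type $p$ on $D$, and let $a\in\widehat{\cO^2}$ be its limit. Then $g(a)=0$. For $b\in\cO$, the value $v(x-b)$ along $p$ is $0$ if $b$ is a unit, and is $v(x)$ otherwise. In both cases its limit is $0$. So a realization of $a$ reduces to a zero of $\bar g$ whose first coordinate is not in $k$. This is impossible, since $\bar g$ has only finitely many zeros.
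\end{proof}

\appendix
\section{A characterization of Macintyre fields of finite dp-rank}

Converses to quantifier elimination go back to Macintyre, McKenna and van den Dries \cite{MMD}; see also Yin \cite{Yin}. We need the following one.

\begin{theorem}\label{thm:class}
A field is a Macintyre field of finite dp-rank if and only if it is elementarily equivalent to $L\lau{t_1}\cdots\lau{t_r}$ for some $r\geq0$, where $L$ is $\CC$, $\RR$ or a finite extension of $\QQ_p$.
\end{theorem}

\begin{fact}[{Johnson \cite[Theorem 1.3]{Joh}}]\label{fact:johnson}
A field of characteristic zero has finite dp-rank if and only if it has a henselian defectless valuation $w$, possibly trivial, whose value group $\Lambda$ has finite dp-rank and which satisfies one of the following:
\begin{enumerate}
\item[\textup{(i)}] the residue field is elementarily equivalent to a field $L$ as above;
\item[\textup{(ii)}] the residue field is algebraically closed of characteristic $p>0$, and $[-w(p),w(p)]\subseteq p\Lambda$.
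\end{enumerate}
\end{fact}

Quantifier elimination restricts $\Lambda$ through the next lemma. The definition of the valuation ring in its proof is a variant of the classical one used in \cite{Ax}.

\begin{lemma}\label{lem:discrete}
Let $w$ be a nontrivial valuation on a Macintyre field $F$, with value group $\Lambda$ and with large perfect residue field $\kappa$. Suppose that $1+\m_w\subseteq P_n$ for all $n$, and that for some prime $q$ the group $\Lambda$ has no nonzero $q$-divisible convex subgroup. Then $\Lambda$ is discrete.
\end{lemma}
\begin{proof}
The set $A=\{z\neq0:w(z)\notin q\Lambda\}$ is a finite union of power classes, so it is definable. So is
\[
A^+=\{z\in A:w(z)>0\}=\{z\in A:P_q(1+z)\}.
\]
Every interval $(0,\gamma]$ meets $w(A^+)$, since otherwise it would generate a $q$-divisible convex subgroup. Thus a nonzero $x$ lies in $\cO_w$ exactly when $x^qA^+\subseteq A^+$, and $\cO_w$ is definable.

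By quantifier elimination, there are $n$ and nonzero $f_1,\dots,f_m\in F[x]$ such that the classes $[f_j(x)]_n$ determine whether $x\in\cO_w$. Rescale each $f_j$ so that it has integral coefficients and monic reduction $\bar f_j$, of degree $d_j$.

Let $n'$ be the largest divisor of $n$ that is invertible in $\kappa$. In $\kappa\lau s$, each $\bar f_j(s^{-n})$ is a nonzero $n'$th power. By largeness, there is $\bar x\in\kappa$ such that all the $\bar f_j(\bar x)$ are nonzero $n'$th powers. They are $n$th powers because $\kappa$ is perfect. A lift $x\in\cO_w$ of $\bar x$ thus satisfies $[f_j(x)]_n=1$ for all $j$.

Suppose that $\Lambda$ is dense. Choose an $n$th power $x'$ with $w(x')<0$ so close to zero that, in each $f_j(x')$, the term of degree $d_j$ is the only one of least value. Then $f_j(x')\in(x')^{d_j}(1+\m_w)$, so $[f_j(x')]_n=1$ for all $j$. But $x'\notin\cO_w$, a contradiction.
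\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The fields $L$ are Macintyre fields; see \cite{PR} for the $p$-adic case. If $F$ is a Macintyre field, then $F\lau t$ is a bm-field. In it, $v(f)\leq v(g)$ is equivalent to $P_2(f^2+tg^2)$, and a congruence condition on $v(f)$ is a condition on a power class of $f$. By Fact~\ref{fact:QE} and Presburger quantifier elimination, $F\lau t$ is a Macintyre field. So all the listed fields are Macintyre fields. They have finite dp-rank by Fact~\ref{fact:johnson}, since the lexicographic group $\ZZ^r$ is dp-minimal \cite{Far}.

Conversely, let $F$ be a Macintyre field of finite dp-rank, with $w$ and $\Lambda$ as in Fact~\ref{fact:johnson}. Every coarsening of $w$ is henselian and has a large residue field. For an ordered abelian group $G$ and a prime $q$, let $G_q$ be its largest $q$-divisible convex subgroup. Then $G/G_q$ has no nonzero $q$-divisible convex subgroup.

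We first reduce case (ii) to case (i). In case (ii) we have $w(p)\in\Lambda_p$. The coarsening $w'$ of $w$ by $\Lambda_p$ therefore has a residue field $\kappa$ of characteristic zero. The induced valuation on $\kappa$ is henselian and defectless, with value group $\Lambda_p$ and algebraically closed residue field. So the degree of any finite extension of $\kappa$ equals its ramification index, and is prime to $p$. It follows that $\kappa^\times$ is $p$-divisible. By Hensel's lemma, the units of $w'$ are $p^j$th powers for all $j$.

Suppose that $\Lambda_p$ is not $q$-divisible for some prime $q$, so that $\Lambda_q\subsetneq\Lambda_p$. Let $w''$ be the coarsening of $w$ by $\Lambda_q$. Its units are units of $w'$. Hence its residue field is perfect and, by Hensel's lemma for exponents prime to $p$, we have $1+\m_{w''}\subseteq P_n$ for all $n$. By Lemma~\ref{lem:discrete}, $\Lambda/\Lambda_q$ is discrete. This is impossible, since it has the nonzero $p$-divisible convex subgroup $\Lambda_p/\Lambda_q$. So $\Lambda_p$ is divisible and $\kappa$ is algebraically closed. Replacing $w$ by $w'$, we are in case (i).

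We next claim that if $G$ is a nonzero quotient of $\Lambda$ by a convex subgroup, and $G$ has no nonzero divisible convex subgroup, then $G$ is discrete. Choose $q$ with $G_q\neq G$. By Lemma~\ref{lem:discrete}, $G/G_q$ is discrete. A convex subgroup properly containing $G_q$ then has a discrete quotient, so $G_{q'}\subseteq G_q$ for every prime $q'$. In particular every $G_{q'}$ is proper, and by symmetry all these subgroups coincide. Thus $G_q$ is divisible, so it is zero, which proves the claim.

Let $\Lambda^0$ be the largest divisible convex subgroup of $\Lambda$. Suppose that $\Lambda^i\neq\Lambda$ has been defined so that $\Lambda/\Lambda^i$ has no nonzero divisible convex subgroup. By the claim, $\Lambda/\Lambda^i$ has a convex subgroup $\ZZ$. Let $\Lambda^{i+1}$ be the preimage of the largest divisible convex subgroup of $(\Lambda/\Lambda^i)/\ZZ$. Then $\Lambda^{i+1}/\Lambda^i$ is a $\ZZ$-group, and $\Lambda/\Lambda^{i+1}$ again has no nonzero divisible convex subgroup. Since
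\[
2^i=[\Lambda^i:2\Lambda^i]\leq[\Lambda:2\Lambda]\leq[F^\times:(F^\times)^2],
\]
we reach $\Lambda^r=\Lambda$ for some $r$.

Let $\kappa_i$ be the residue field of the coarsening of $w$ by $\Lambda^i$. The field $\kappa_0$ is henselian with divisible value group, and its residue field is elementarily equivalent to $L$. It is therefore algebraically closed, real closed, or $p$-adically closed of the same $p$-rank as $L$. By model completeness it is an elementary extension of a lift of its residue field, so $\kappa_0\equiv L$. The Ax--Kochen--Ershov principle gives $\kappa_{i+1}\equiv\kappa_i\lau t$. Hence $F=\kappa_r\equiv L\lau{t_1}\cdots\lau{t_r}$.
\end{proof}

\end{document}
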